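\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BE}{\mathbb E}
\newcommand{\BH}{\mathbb H}
\newcommand{\BK}{\mathbb K}
\newcommand{\BV}{\mathbb V}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\sE}{\mathscr E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\SB}{S^{\mathrm{Betti}}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ext}{Ext}

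\begin{document}

\title{Betti strata of normal functions of arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and Zhang proved that the Betti strata of an admissible normal function are Zariski closed when the variation of Hodge structures is integral of weight $-1$ and the base is quasi-projective. We prove this for real variations of mixed Hodge structures of arbitrary negative weights, over any Zariski open subset of a compact K\"ahler manifold.

In the same generality, we show that the strata depend only on the connection and the Hodge filtration, give two formulas for the Betti rank, and prove that the degeneracy loci are Zariski closed. We also show that the normal functions of a fixed variation produce only finitely many strata altogether. Two examples mark the limits of these results.
\end{abstract}

\maketitle

\section{Introduction}

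\subsection{Background: Betti maps and their degeneracy}
A section of an abelian scheme is locally a real linear combination of periods, and the coefficients form its Betti map. This map is only real-analytic, but its degeneracy is governed by algebraic geometry. Andr\'e--Corvaja--Zannier \cite{ACZ} computed its generic rank from the Kodaira--Spencer map. Gao \cite{Ga} computed it from quotients of the abelian scheme and showed that the associated degeneracy loci are Zariski closed.

The work of Gao and Zhang on heights of Ceresa cycles \cite{GZ24} requires such results for intermediate Jacobians. In \cite{GZ26} they treat all admissible normal functions of integral variations of weight $-1$ over a quasi-projective base. They prove that the Betti strata and the degeneracy loci are Zariski closed, and they give a formula for the Betti rank. Their proof uses arithmetic quotients of period domains, o-minimality, mixed Ax--Schanuel \cite{Ch,GK} and geometric Zilber--Pink \cite{BU}.

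Beyond weight $-1$, the closest results concern semi-abelian schemes. For these, Nguyen-Dang proved the closedness of the Betti strata \cite[Prop.~6.4]{ND} and a rank formula, and Han--Luo--Yu studied the degeneracy loci \cite[\S4]{HLY}.

{\it The aim of this paper is to remove the assumptions on the weight, the purity, the lattice and the algebraicity of the base, and to make the conclusion uniform in the normal function.} The new cases include the normal functions of higher Chow cycles.

\subsection{Setup and main results}\label{setup}
Let $S$ be the complement of a proper closed analytic subset in a connected compact K\"ahler manifold $\ol S$. A subset of $S$ is {\em Zariski closed} if it is the trace of a closed analytic subset of $\ol S$. A {\em subvariety} is an irreducible Zariski closed subset. If $\ol S$ is projective, these are the usual notions.

Let $\BV$ be an admissible graded-polarizable real variation of mixed Hodge structures (VMHS) on $S$ with weights $\le-1$. An {\em admissible normal function} $\nu$ of $\BV$ is the class of an extension of admissible real VMHS
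\[
0\longrightarrow\BV\longrightarrow\BE\longrightarrow\R(0)\longrightarrow0 .
\]
Let $u\colon\wt S\to S$ be the universal cover. Let $V\subseteq E$ be the spaces of flat sections of $u^*\BV_\C\subseteq u^*\BE_\C$, and let $E^1\subseteq E$ be the affine space of lifts of $1$. Each $x\in\wt S$ gives a Hodge filtration $F_x^\bullet$ and Deligne's bigrading $I_x^{p,q}$ on $E$. The {\em Betti map} $b=b_\nu\colon\wt S\to E^1$ is defined by
\[
\{b(x)\}=I^{0,0}_x\cap E^1 .
\]
It is real-analytic with complex analytic fibers (\S\ref{bettimap}). In weight $-1$, $b(x)$ is the unique real point of $F^0_x\cap E^1$. The fibers of $b$ are then the local intersections of $\nu(S)$ with the leaves of the Betti foliation of \cite{GZ26}.

For a subvariety $Y$, let $\fg_Y$ be the Lie algebra of the Zariski closure of the monodromy group of $\BE|_{Y^\sm}$. Set
\[
U_Y:=\Gr^W(\fg_Y)\cdot1\subseteq\Gr^WV,\qquad c(Y):=\dim_\C U_Y/F^0U_Y .
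\]
The space $U_Y$ is a real subvariation of $\Gr^W\BV$ over $Y^\sm$ (\S\ref{bettimap}). When $\BV$ is pure, it is the space of translations in $\fg_Y$, and in weight $-1$ we have $c(Y)=\frac12\dim U_Y$. We call a Hodge structure {\em of semi-abelian type} if its types are among $(-1,0)$, $(0,-1)$, $(-1,-1)$.

\subsubsection{Betti strata}
For $t\ge0$ and $e\in E^1$, set
\[
\SB(t):=\{u(x):\dim_xb^{-1}(b(x))\ge t\},\qquad \Lambda(e):=\{x\in\wt S:e\in F^0_x\}.
\]

\begin{thm}\label{thmA}
For every $t\ge0$, the set $\SB(t)$ is Zariski closed in $S$. For $s=u(x)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $s\in\SB(t)$;
\item[(b)] $\dim_x\Lambda(e)\ge t$ for some $e\in F^0_x\cap E^1$;
\item[(c)] $s$ lies on a subvariety $Y$ with $\dim Y-c(Y)\ge t$ and $U_Y$ of semi-abelian type;
\item[(d)] $s$ lies on a subvariety $Y$ with $\dim Y-c(Y)\ge t$.
\end{enumerate}
\end{thm}

This contains \cite[Thm.~1.1]{GZ26}; see Remark~\ref{singular} for singular bases. Condition (b) does not mention the real structure. So the strata are determined by the flat bundle, its Hodge filtration and its projection to $\mathscr O_S$. For integral variations of weight $-1$ on a quasi-projective base, Deng \cite[Thm.~2.16]{Den} proves the case $t=\dim S$ of (a)$\Leftrightarrow$(b).

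\subsubsection{Betti rank}
The {\em Betti rank} is $r(\nu):=\frac12\max_x\rk_\R(\mathrm db)_x$. For $e\in F^0_x\cap E^1$, let
\[
\kappa_{x,e}\colon T_x\wt S\longrightarrow F^{-1}_xV/F^0_xV,\qquad \xi\longmapsto\nabla_\xi\tilde e,
\]
where $\tilde e$ is any local section of $F^0\cap E^1$ through $e$. As $e$ varies, these maps run through the representatives of Griffiths' infinitesimal invariant of $\nu$ at $x$.

Put $\fg=\fg_S$; it is a real VMHS on $S$. For a real sub-VMHS $\fn\subseteq\fg$, which is automatically an ideal, put $U(\fn)=\Gr^W(\fn)\cdot1$ and $c(\fn)=\dim U(\fn)/F^0U(\fn)$. Let $\rk\varphi_{/\fn}$ be the generic rank of the period map $\varphi$ of $\BE$ modulo $\fn$, that is, of $T_x\wt S\to\fg/(\fn+F^0_x\fg)$.

\begin{thm}\label{thmB}
\begin{enumerate}
\item[(i)] We have $r(\nu)=\max_x\rk\kappa_{x,b(x)}$. If $U_S=\Gr^WV$, then $r(\nu)=\max_{x,e}\rk\kappa_{x,e}$.
\item[(ii)] We have $r(\nu)=\min_\fn\big(\rk\varphi_{/\fn}+c(\fn)\big)$, where $\fn$ runs over the real sub-VMHS of $\fg$. If $\fn$ attains the minimum, then $U(\fn)$ is of semi-abelian type.
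\end{enumerate}
\end{thm}

Part (i) extends the formula of \cite[\S2.2]{ACZ} for abelian schemes. Part (ii) extends \cite[Thm.~1.2]{GZ26} and the formula of \cite{ND}.

\subsubsection{Degeneracy loci and finiteness}
For $d\ge0$ and $t\in\Z$, let $S(d,t)=S_\nu(d,t)$ be the union of the subvarieties $Y$ with $\dim Y\ge d$ and $\dim Y-c(Y)\ge t$. Then $\SB(t)=S(0,t)$, and the degeneracy locus $S^{\mathrm{deg}}(t)$ of \cite[\S6]{GZ26} is $S(1,1-t)$.

\begin{thm}\label{thmC}
All the sets $S(d,t)$ are Zariski closed.
\end{thm}

\begin{thm}\label{thmD}
Fix $S$ and $\BV$. Only finitely many subsets of $S$ occur as $S_\nu(d,t)$, when $d$, $t$, $n$ and the admissible normal function $\nu$ of $\BV^{\oplus n}$ all vary. In particular, there is a dense Zariski open subset of $S$, independent of $\nu$, over which all fibers of $b_\nu$ have pure dimension $\dim S-r(\nu)$.
\end{thm}

The idea behind Theorem~\ref{thmA} is that (a) defines a set closed in the usual topology, while (b) defines a constructible set. We identify the two by using the weight grading to contract $F^0_x\cap E^1$ onto $b(x)$. Neither o-minimality nor geometric Zilber--Pink is used.

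\subsection{Organization of the paper}
In \S\ref{sec2} we establish the properties of monodromy groups that we need without a lattice. In \S\ref{sec3} we bound the dimension of $\Lambda(e)$ from both sides. Theorems~\ref{thmA} and~\ref{thmB} are proved in \S\ref{sec4} and applied in \S\ref{sec5}. Theorems~\ref{thmC} and~\ref{thmD} are proved in \S\ref{sec6}. In \S\ref{sec7} we disprove two natural strengthenings of Theorem~\ref{thmA} and discuss the K\"ahler hypothesis.

\section{Admissible real variations and their monodromy groups}\label{sec2}

\subsection{Zariski topology}
We may assume that $\ol S\setminus S$ is a normal crossing divisor. Every manifold to which we apply Zariski notions comes with a compactification, and ``meromorphic'' means meromorphic on it. Vector bundles are compactified projectively. We use the following standard consequences of resolution of singularities and Remmert's proper mapping theorem.
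\begin{enumerate}
\item[(Z1)] The Zariski topology is Noetherian. Singular loci are Zariski closed. So are the rank-dropping loci of holomorphic bundle maps that are meromorphic at the boundary.
\item[(Z2)] A holomorphic map that is meromorphic at the boundary sends constructible sets to constructible sets. A constructible set which is closed in the usual topology is Zariski closed.
\item[(Z3)] If such a map between connected manifolds is dominant, then over a dense Zariski open set it is a topological fibration whose fibers have finitely many components. So its image on fundamental groups has finite index.
\end{enumerate}
All these fundamental groups are finitely generated. For a subvariety $Y\subseteq S$, embedded resolution shows that $Y^\sm$ and a resolution of $Y$ are again Zariski open in a compact K\"ahler manifold.

\subsection{Admissibility}
A {\em test disc} is a holomorphic map $\Delta\to\ol S$ sending $\Delta^*$ into $S$. A graded-polarizable real VMHS is {\em admissible} if on every test disc it has quasi-unipotent monodromy and satisfies the conditions of \cite[(3.13)]{SZ}, \cite[\S\S1.8--1.9]{Ka}. After composing with $z\mapsto z^k$, we always assume that the monodromy on a test disc is unipotent, with logarithm $N$. We use the following known facts, in which a lattice serves only to ensure quasi-unipotence.
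\begin{enumerate}
\item[(A1)] Admissible variations form an abelian category, stable under tensor products, duals and pull-backs. It contains the constant variations and the polarizable pure variations with quasi-unipotent local monodromy \cite{SZ,Ka}.
\item[(A2)] On a test disc, the Hodge bundles extend to subbundles of the canonical extension. The fiber at $0$ carries a functorial limit mixed Hodge structure, for which $N$ has type $(-1,-1)$ \cite{SZ}.
\item[(A3)] The connection, the flat subbundles and the Hodge bundles are meromorphic with respect to Deligne's extension to $\ol S$; see \cite{De} and \cite[Prop.~1.11.3]{Ka}.
\item[(A4)] For a polarized pure variation on a test disc, invariant flat sections have bounded Hodge norm near $0$. Sections of the canonical extension have norm $O(|\log|z||^k)$ for some $k$; see \cite[\S6]{Sc} and \cite{SS}.
\end{enumerate}

Deligne's bigrading \cite[Thm.~2.13]{CKS} splits $F$ and $W$, is compatible with morphisms and tensor operations, and varies real-analytically. It satisfies
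\begin{equation}\label{conj}
\ol{I^{p,q}}\subseteq I^{q,p}+\sum\nolimits_{p'<q,\ q'<p}I^{p',q'} .
\end{equation}
A real subspace is a sub-mixed Hodge structure if and only if its complexification is bigraded.

\subsection{The fixed part}
For rational variations on algebraic varieties, the theorem of the fixed part is due to Griffiths, Schmid \cite{Sc} and Steenbrink--Zucker \cite{SZ}. We need it for eigenvectors of the monodromy in our setting, so we give a proof. It follows the plurisubharmonicity method of Griffiths and Schmid.

For a polarized pure variation, write $\nabla=\partial+\bar\partial+\theta+\bar\theta$. Here $\partial+\bar\partial$ preserves the Hodge decomposition and the Hodge metric, $\theta$ is the Higgs field, and $\bar\theta$ is its adjoint. The operators $D'=\partial+\bar\theta$ and $D''=\bar\partial+\theta$ raise the total type of a form by $(1,0)$ and $(0,1)$ respectively.

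\begin{lemma}\label{harmonic}
Let $\BK$ be an admissible polarized pure variation on $S$.
\begin{enumerate}
\item[(i)] Let $\eta$ be a global $C^\infty$ section of $\BK_\C$ with $D''\nabla\eta=0$, whose norm is bounded near $0$ on every test disc. Then the Hodge components of $\eta$ are flat.
\item[(ii)] Every local subsystem of rank one of $\BK_\C$ is unitary.
\end{enumerate}
\end{lemma}

\begin{proof}
A plurisubharmonic function on $S$ which is bounded above near $0$ on every test disc is constant. Indeed, the maximum principle on transversal discs bounds it uniformly near each smooth point of $\ol S\setminus S$. So it extends across these points, and then across the remaining set of codimension $\ge2$, to the compact manifold $\ol S$.

(i) On a disc in $S$ with coordinate $z$, let $\partial_z,\partial_{\bar z}$ be the metric covariant derivatives and put $A=\theta(\partial/\partial z)$. Flatness of $\nabla$ gives $[\partial_z,\partial_{\bar z}]=-[A,A^*]$. The equation $D''\nabla\eta=0$ reads $\partial_{\bar z}\partial_z\eta=AA^*\eta$. Hence $\partial_z\partial_{\bar z}\eta=A^*A\eta$, and
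\[
\frac{\partial^2|\eta|^2}{\partial z\,\partial\bar z}=|\partial_z\eta|^2+|\partial_{\bar z}\eta|^2+|A\eta|^2+|A^*\eta|^2 .
\]
So $|\eta|^2$ is plurisubharmonic, hence constant, and the four terms vanish. They then vanish for each Hodge component of $\eta$.

(ii) Let $\eta$ be a multivalued flat generator, with character $\chi$. Substituting $\partial_z\eta=-A\eta$ and $\partial_{\bar z}\eta=-A^*\eta$, we get
\[
|\eta|^4\,\frac{\partial^2\log|\eta|^2}{\partial z\,\partial\bar z}=2\sum_{B=A,A^*}\big(|B\eta|^2|\eta|^2-|\langle B\eta,\eta\rangle|^2\big)\ge0 .
\]
By quasi-unipotence, $\log|\chi|$ factors through $\pi_1(\ol S)$. Since $\ol S$ is K\"ahler, there is a pluriharmonic function $\psi$ on its universal cover such that $\log|\eta|^2-\psi$ is single-valued on $S$. By (A4) and the first paragraph, this difference is constant. So equality holds above, and $\eta$ is an eigenvector of the nilpotent operators $A$ and $A^*$. Thus $A\eta=A^*\eta=0$, the norm $|\eta|$ is constant, and $|\chi|=1$.
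\end{proof}

\begin{prop}\label{fixed}
Let $\BH$ be an admissible real VMHS on $S$, and let $v$ be a flat section of $u^*\BH_\C$ spanning a monodromy-stable line. Then the components of $v$ in $\bigoplus I^{p,q}_x$ do not depend on $x$.
\end{prop}

\begin{proof}
The character $\chi$ of $\C v$ occurs in some $\Gr^W_k\BH_\C$, so it is unitary. Hence $\chi^{-1}$ is a summand of the complexification of an admissible real variation of type $(0,0)$. Tensoring with that variation, we may assume that $v$ is invariant.

We induct on the number of weights. The pure case is Lemma~\ref{harmonic}(i) together with (A4). In general, let $w$ be the lowest weight and $\BK=W_w\BH$. By induction, the invariants of $\BH/\BK$ form a constant sub-VMHS $M_0$. Replace $\BH$ by the preimage of $M_0$.

For each test disc, the image of $\ker N$ in $M_0$ is a sub-mixed Hodge structure, by (A2). Let $M$ be the intersection of all these images. Its complexification contains the image of $v$. Replacing $\BH$ by the preimage of $M$, we obtain $0\to\BK\to\BH\to M\to0$, with $\ker N\to M$ surjective on every test disc.

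Let $m\in F^pM\cap\ol{F^{w+1-p}M}$. Since $\BK_\C=F^p\oplus\ol{F^{w+1-p}}$, there is a unique $C^\infty$ lift $\sigma_p(m)$ of $m$ to $F^p\BH\cap\ol{F^{w+1-p}\BH}$. It has two properties.

\smallskip
{\em (1) The $\BK_\C$-valued form $\nabla\sigma_p(m)$ has total type $(p,w+1-p)$ and is $D''$-closed.} By Griffiths transversality and its conjugate, the $(1,0)$-part has values in $\BK^{p-1,w+1-p}$ and the $(0,1)$-part has values in $\BK^{p,w-p}$. A $\nabla$-closed form of pure total type is $D''$-closed.

\smallskip
{\em (2) On a test disc, $\sigma_p(m)-v'$ is bounded near $0$ for every invariant flat lift $v'$ of $m$.} By (A4), the choice of $v'$ does not matter. By strictness of $\ker N\to M$, we may take $v'$ in the limit $F^p$. Choose a holomorphic section $f$ of the extension of $F^p\BH$ which lifts $m$ and satisfies $f(0)=v'$. Then $f-v'$ is a section of the canonical extension of $\BK$ vanishing at $0$, so it is bounded by (A4). As $\sigma_p(m)-f$ lies in $F^p\BK$, the $\ol{F^{w+1-p}}$-component of $\sigma_p(m)-v'$ is bounded. The same argument for $\ol{\sigma_p(m)}=\sigma_{w+1-p}(\bar m)$ bounds the other component.

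\smallskip
Now let $\sum m^{p,q}$ be the image of $v$ in $M$, where $p+q>w$. By \eqref{conj}, $\sigma_p(m^{p,q})$ is defined and is the lift of $m^{p,q}$ to $I^{p,q}\BH$. By (1) and (2), Lemma~\ref{harmonic}(i) applies to $\eta=v-\sum\sigma_p(m^{p,q})$. So the components of $\eta$ are flat, and $\sum\nabla\sigma_p(m^{p,q})=0$.

If $p+q\ge w+2$, then $\sigma_{p-1}(m^{p,q})$ is also defined, by \eqref{conj} and because $M$ has weights $>w$. The same lemma shows that $\sigma_p(m^{p,q})-\sigma_{p-1}(m^{p,q})$ is flat. The two derivatives have different types, so both vanish. The remaining forms $\nabla\sigma_p(m^{p,w+1-p})$ have distinct types and sum to zero, so they vanish too. Thus all components of $v$ are flat.
\end{proof}

\subsection{Monodromy groups}
Let $\mathbf G\subseteq\GL(E)$ be the Zariski closure of the monodromy group of $\BE$, and let $G$ be its identity component. Let $h_x\colon\Gm^2\to\GL(E)$ act on $I_x^{p,q}$ by $z_1^pz_2^q$. The first two parts of the next proposition adapt the argument of Deligne and Andr\'e \cite{An}.

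\begin{prop}\label{mono}
\begin{enumerate}
\item[(i)] Each $h_x$ normalizes $G$. Hence $\fg=\bigoplus\fg_x^{p,q}$ is a real sub-VMHS of $\mathrm{End}(\BE)$.
\item[(ii)] The homomorphisms $h_x$, for $x\in\wt S$, are conjugate under $G$.
\item[(iii)] Let $\fh\subseteq\fg$ be a complex Lie subalgebra whose analytic subgroup $H$ is Zariski dense in $G$. Then $\fg=\fh+\fg_x^{0,0}$ for every $x$.
\end{enumerate}
\end{prop}

\begin{proof}
By Chevalley's theorem, $\mathbf G$ is the stabilizer of a line $\C v$ in a direct sum of tensor spaces of $E$. By Proposition~\ref{fixed}, the components of $v$ do not depend on $x$. They are therefore eigenvectors of the monodromy, with the same character as $v$. So $h_x(z)v$ is independent of $x$ and spans a $\mathbf G$-stable line.

The second property gives $h_x(z)^{-1}\mathbf Gh_x(z)\subseteq\mathbf G$, which proves (i). The first gives $h_{x'}(z)^{-1}h_x(z)\in\mathbf G$, and this element lies in $G$ by connectedness. Fixing $x_0$, the $h_x$ thus form a continuous family of homomorphisms from a torus to the algebraic group $G\cdot h_{x_0}(\Gm^2)$. By rigidity of tori they are conjugate in that group, hence under $G$. This is (ii).

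For (iii), the group $H$ normalizes $\fh$, so $G$ does. Then $[\fh,\fg]\subseteq\fh$, so $H$ acts trivially on $\fg/\fh$, and so does $G$. Thus $[\fg,\fg]\subseteq\fh$. Write $G/[G,G]=T\times A$, with $T$ a torus and $A$ a vector group. The image of $H$ in $A$ is a Zariski dense linear subspace, so it equals $A$. The connected group $h_x(\Gm^2)$ acts trivially on $T$, so $\mathrm{Lie}\,T$ lies in the image of $\fg^{0,0}_x$. This proves (iii).
\end{proof}

Put $\fg_x^-=\bigoplus_{p<0}\fg_x^{p,q}$. It is a subalgebra of nilpotent endomorphisms, complementary to $F^0_x\fg$. By (ii), the period map takes values in the orbit $G\cdot F_x^\bullet$. So there is a unique holomorphic germ
\begin{equation}\label{chart}
\phi_x\colon(\wt S,x)\longrightarrow(\fg_x^-,0)\qquad\text{with}\qquad F^\bullet_{x'}=\exp(\phi_x(x'))F^\bullet_x .
\end{equation}
We write $\theta_x$ for its derivative at $x$. If $u(x)$ is a smooth point of a subvariety $Y$, then Proposition~\ref{mono} also applies to $Y^\sm$. By uniqueness, $\phi_x$ maps the germ of $u^{-1}(Y)$ into $\fg_{Y,x}^-$.

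\section{Flat loci associated with normal functions}\label{sec3}

\subsection{The Betti map}\label{bettimap}
Put $C_x=F^0_x+\sum_{j\ge2}F_x^{1-j}\cap W_{-j}$. This equals $I_x^{0,0}\oplus\bigoplus_{q<0}I_x^{p,q}$, so it has constant rank and is a holomorphic subbundle. By \eqref{conj},
\begin{equation}\label{Cbar}
\ol{C_x}=I_x^{0,0}\oplus\bigoplus\nolimits_{p<0}I_x^{p,q},\qquad\text{and so}\qquad\{b(x)\}=F^0_x\cap\ol{C_x}\cap E^1 .
\end{equation}
Hence $b^{-1}(e)=\{x:e\in F^0_x,\ \bar e\in C_x\}$ is complex analytic. It is the fiber over $(e,\bar e)$ of the holomorphic map $F^0\times_{\wt S}C\to E\times E$. By upper semi-continuity of fiber dimension and continuity of $b$,
\begin{equation}\label{closed}
\SB(t)\text{ is closed in the usual topology.}
\end{equation}

Write $[\,\cdot\,]_x$ for images in $V/F^0_xV=E/F^0_x$. Then $\kappa_{x,e}(\xi)=[\theta_x(\xi)e]_x$.

Let $\fn\subseteq\fg$ be a subspace defined over $\R$ and bigraded at $x$. Then $U(\fn)=\Gr^W(\fn)\cdot1$ is a graded real sub-Hodge structure of $\Gr^WV$ at $x$. The bigrading identifies it with $\fn\,b(x)$, compatibly with types. So
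\begin{equation}\label{cformula}
\dim U(\fn)/F_x^0U(\fn)=\dim[\fn\,b(x)]_x=\dim\fn_x^-b(x).
\end{equation}
The subspace $U(\fn)$ does not depend on $x$. Its Hodge numbers are therefore locally constant on the set of $x$ at which $\fn$ is bigraded. By Hodge symmetry and negativity of the weights,
\begin{equation}\label{semiab}
U(\fn)\text{ is of semi-abelian type}\iff\fn\,b(x)\subseteq F_x^{-1}.
\end{equation}
All of this applies to $\fn=\fg_Y$ at points over $Y^\sm$.

\subsection{An inequality of Ax--Schanuel type}
The first half of the following proof is the connection-form argument of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}. Without a lattice, it can produce a proper Zariski dense subgroup of $G$. Proposition~\ref{mono}(iii) shows that this does no harm.

\begin{prop}\label{AS}
Let $L\subseteq\wt S$ be a connected locally closed complex submanifold. Let $e\colon L\to E^1$ be holomorphic, with $e(x)\in F^0_x$ for all $x\in L$. Let $Y$ and $A$ be the Zariski closures of $u(L)$ and $e(L)$. Then
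\[
\dim Y-c(Y)\ge\dim L-\dim A .
\]
If $e$ is constant, then $U_Y$ is of semi-abelian type.
\end{prop}

\begin{proof}
By the identity theorem, $Y$ and $A$ are irreducible and do not change when we shrink $L$. So we may assume that $L$ is simply connected, $u(L)\subseteq Y^\sm$ and $e(L)\subseteq A^\sm$. We then replace $S$ by $Y^\sm$.

Let $\mathscr B=\pi_1(S)\backslash(\wt S\times\mathbf G)$. It consists of the frames of $\sE=\BE\otimes\mathscr O_S$ which carry the line $\C v$, from the proof of Proposition~\ref{mono}, into the flat line bundle defined by $\C v$. By (A3), $\mathscr B$ is Zariski closed in the frame bundle, and the $\fg$-valued form $\Omega=g^{-1}\mathrm dg$ on it is meromorphic.

Let $Z\subseteq\mathscr B\times A$ be the Zariski closure of $\hat L=\{(x,1,e(x)):x\in L\}$. It is irreducible. Let $Z^\circ$ be the dense Zariski open set of smooth points at which $\Omega|_{TZ}$ has maximal rank. Fix a point $\zeta=(x,1,e(x))$ of $\hat L\cap Z^\circ$, and put $\fh=\Omega(T_\zeta Z)$.

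By the constant rank theorem, near $\zeta$ the coordinate $g$ is a submersion from $Z^\circ$ onto a submanifold of $\mathbf G$. So $\Omega(T_{\zeta'}Z)$ depends only on $g(\zeta')$ there, and it equals $\fh$ on $\hat L$ near $\zeta$. The condition $\Omega(T_{\zeta'}Z)\subseteq\fh$ is Zariski closed in $Z^\circ$. It therefore holds on all of $Z^\circ$, with equality by dimension. The equation $\mathrm d\Omega=-\frac12[\Omega,\Omega]$ now shows that $\fh$ is a Lie subalgebra.

Along any path in $Z^\circ$ starting at $\zeta$, the coordinate $g$ stays in the analytic subgroup $H$ of $\fh$. So $H$ contains the monodromy of $\pi_1(Z^\circ)$. Since $Z^\circ\to S$ is dominant, (Z3) shows that $H$ is Zariski dense in $G$. Write $e$ for $e(x)$. As $\fg_x^{0,0}e\subseteq F^0_x$, Proposition~\ref{mono}(iii) gives $[\fg e]_x=[\fh e]_x$.

The relation $ga\in F^0_{x'}$ is Zariski closed and holds on $\hat L$. So it holds at every point $(x',g,a)$ of $Z$. Differentiating at $\zeta$ gives
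\[
[Xe+\alpha]_x=\kappa_{x,e}(\xi)\qquad\text{for all }(\xi,X,\alpha)\in T_\zeta Z .
\]
On $T_\zeta\hat L$ we have $X=0$. Consequently
\[
[\fg e]_x\subseteq\kappa_{x,e}(T_x\wt S)+[T_eA]_x,\qquad\kappa_{x,e}(T_xL)\subseteq[T_eA]_x .
\]
Hence $\dim[\fg e]_x\le\dim Y-\dim L+\dim A$. If $A$ is a point, we also get $\fg e\subseteq F_x^{-1}$.

Finally, $h_x(z,z)$ normalizes $\fg$ and preserves $F_x^\bullet$. So both conclusions hold with $e$ replaced by $h_x(z,z)e$. They are closed conditions on $e$, and $h_x(z,z)e\to b(x)$ as $z\to\infty$, because $\BV$ has negative weights. So they hold for $b(x)$, and we conclude by \eqref{cformula} and \eqref{semiab}.
\end{proof}

\subsection{Relating flat loci and Betti fibers}

\begin{lemma}\label{lower}
If $u(x)$ is a smooth point of a subvariety $Y$, then $\dim_x\Lambda(b(x))\ge\dim Y-c(Y)$.
\end{lemma}

\begin{proof}
The map $x'\mapsto\exp(\phi_x(x'))b(x)$ sends the germ of $u^{-1}(Y)$ holomorphically into the orbit $\exp(\fg^-_{Y,x})b(x)$. This orbit is a manifold of dimension $c(Y)$, by \eqref{cformula}. So the fiber over $b(x)$ has dimension at least $\dim Y-c(Y)$ at $x$. By \eqref{chart}, this fiber is contained in $\Lambda(b(x))$.
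\end{proof}

The next lemma is immediate in weight $-1$. In general it needs the global input of Proposition~\ref{AS}.

\begin{lemma}\label{germs}
Let $x\in\wt S$ and $e=b(x)$. Then $\Lambda(e)$ and $b^{-1}(e)$ have the same germ at $x$.
\end{lemma}

\begin{proof}
Clearly $b^{-1}(e)\subseteq\Lambda(e)$. For the converse, resolve the local components of $\Lambda(e)$ at $x$. Since $b$ is real-analytic, it then suffices to show that $b\circ f=e$ near $0$, for every non-constant holomorphic map $f\colon\Delta\to\Lambda(e)$ with $f(0)=x$.

Let $Y$ be the Zariski closure of $u(f(\Delta))$. By Proposition~\ref{AS}, applied to an embedded piece of the disc, $U_Y$ is of semi-abelian type. The disc lifts to a resolution $Y'$ of $Y$, and $Y'$ has the same connected algebraic monodromy group $G_Y$ as $Y^\sm$.

Apply Proposition~\ref{mono} to $Y'$. It shows that $b(f(z))$ lies in the orbit $O=G_Ye$. It also shows that $T_eO=\fg_Ye$ is bigraded at $x$, with the Hodge numbers of $U_Y$. In particular,
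\[
T_eO\cap F^0_x\cap W_{-2}=0 .
\]

Modulo $W_{-2}$, both $e$ and $b(f(z))$ are real lifts of $1$ lying in $F^0_{f(z)}$. Such a lift is unique, so $b(f(z))-e\in F^0_{f(z)}\cap W_{-2}$. Suppose this difference is non-zero along a sequence $z\to0$. The normalized differences are unit secants of the submanifold $O$ at $e$. A subsequence converges to a non-zero vector of $T_eO\cap F^0_x\cap W_{-2}$, which is a contradiction.
\end{proof}

\section{Zariski closedness of the Betti strata, and the Betti rank}\label{sec4}

\subsection{Intersections with leaves}
The following lemma is standard. Results of this kind were applied to Hodge bundles by Klingler--Otwinowska \cite{KO} and to period torsors by Baldi--Urbanik \cite{BU}.

\begin{lemma}\label{leaves}
Let $X$ be a compactified manifold with a non-singular holomorphic foliation, meromorphic at the boundary. Let $Z\subseteq X$ be Zariski closed. Let $Z(t)$ be the set of $z\in Z$ at which the local leaf through $z$ meets $Z$ in dimension $\ge t$. Then $Z(t)$ is Zariski closed.
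\end{lemma}

\begin{proof}
The construction commutes with finite unions, so we may assume that $Z$ is irreducible and induct on $\dim Z$. Let $Z^\circ$ be the dense Zariski open set of smooth points where $T_zZ$ meets the tangent space of the leaf in the least possible dimension, say $d$. The leaves meet $Z^\circ$ in manifolds of dimension $d$.

If $d\ge t$, then $Z(t)=Z$ by upper semi-continuity. If $d<t$, then no irreducible piece of dimension $\ge t$ of a leaf intersection meets $Z^\circ$. So $Z(t)=(Z\setminus Z^\circ)(t)$, and induction applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}
For (a)$\Rightarrow$(b), take $e=b(x)$.

For (b)$\Rightarrow$(c), let $L$ be the smooth locus of a component of $\Lambda(e)$ through $x$ of dimension $\ge t$. The Zariski closure $Y$ of $u(L)$ contains $s$. It has the required properties by Proposition~\ref{AS}.

The implication (c)$\Rightarrow$(d) is trivial.

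For (d)$\Rightarrow$(a), Lemmas~\ref{lower} and~\ref{germs} give $Y^\sm\subseteq\SB(t)$. Then $Y\subseteq\SB(t)$ by \eqref{closed}.

Now foliate the total space of $\sE$ by flat sections. Let $P\subseteq F^0\sE$ be the set of lifts of $1$, which is Zariski closed by (A3). By (a)$\Leftrightarrow$(b), $\SB(t)$ is the image of $P(t)$ in $S$. So it is constructible, by Lemma~\ref{leaves} and (Z2). By \eqref{closed} and (Z2), it is Zariski closed. \qed

\begin{rmk}\label{singular}
The strata are also Zariski closed when $S$ is a singular quasi-projective variety, with admissibility tested on discs. Indeed, write $S$ as a finite union of smooth connected locally closed subsets $S_i$. Each irreducible germ of a fiber of $b$ has a dense open subset lying over some $S_i$. Also, the proof of \eqref{closed} does not use smoothness. Hence $\SB(t)$ is the union of the closures of the sets $S_i^{\mathrm{Betti}}(t)$.
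\end{rmk}

\subsection{Proof of Theorem~\ref{thmB}(i)}
On the dense open set where $\mathrm db$ has maximal rank, the fibers of $b$ are complex manifolds of dimension $d:=\dim S-r(\nu)$. So $d$ is the largest $t$ with $\SB(t)=S$.

Put $\kappa_x=\kappa_{x,b(x)}$ and $\rho=\max_x\rk\kappa_x$. The tangent spaces of these fibers lie in $\ker\kappa_x$, so $\rho\le r(\nu)$.

Let $Q_x$ be the stabilizer of $F_x^\bullet$ in $G$. We claim that
\begin{equation}\label{orbitrank}
\rk\kappa_{x,e}\le\rho\qquad\text{for all }e\in Q_xb(x).
\end{equation}
To see this, we separate holomorphic and antiholomorphic variables, as in \cite{ACZ}. Give $\wt S\times\wt S$ the conjugate complex structure on the second factor. Let $\Theta$ be the set of $(x,x')$ with $V=F^0_xV\oplus(\ol{C_{x'}}\cap V)$. By \eqref{Cbar}, $\Theta$ contains the diagonal. It is the complement of a proper analytic subset, so it is connected.

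On $\Theta$, the unique point $b(x,x')$ of $F^0_x\cap\ol{C_{x'}}\cap E^1$ varies holomorphically. The minors of size $\rho+1$ of $\kappa_{x,b(x,x')}$ vanish on the diagonal, which is maximally totally real. So they vanish on $\Theta$.

Now fix $x$ and take $x'=\gamma x$ with $\gamma\in\pi_1(S)$, so that $\ol{C_{x'}}=\gamma\ol{C_x}$. The map $g\mapsto F^0_x\cap g\ol{C_x}\cap E^1$ is regular on the Zariski open subset of $\mathbf G$ where the intersection is transverse. The rank bound holds at the monodromy elements of this subset, hence on all of it. This subset contains $Q_x$, and there the map is $g\mapsto gb(x)$. This proves \eqref{orbitrank}.

Fix $x_0$, and put $e_0=b(x_0)$ and $O=Q_{x_0}e_0$. By the bigrading, $T_{e_0}O=\fg e_0\cap F^0_{x_0}$. For $x$ near $x_0$ and $e'\in O$, put
\[
\beta(x,e')=\exp(\phi_{x_0}(x))e' .
\]
Let $e=\beta(x,e')$. The pair $(F_x^\bullet,e)$ is a $G$-translate of $(F^\bullet_{x_0},e_0)$. By Proposition~\ref{mono}(ii), so is $(F^\bullet_x,b(x))$. Therefore $e\in Q_xb(x)$ and $\dim(\fg e\cap F^0_x)=\dim O$.

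The image of $\mathrm d\beta$ lies in $\fg e$, and modulo $F^0_x$ it is the image of $\kappa_{x,e}$. So $\rk\mathrm d\beta\le\rho+\dim O$ everywhere, by \eqref{orbitrank}. Hence the fiber $\beta^{-1}(e_0)$ has dimension $\ge\dim S-\rho$ at $(x_0,e_0)$. It projects injectively into $\Lambda(e_0)$. As $x_0$ is arbitrary, Theorem~\ref{thmA} gives $\SB(\dim S-\rho)=S$. Thus $r(\nu)\le\rho$.

If $U_S=\Gr^WV$, then $\fg\,b(x)=V$, so $Q_xb(x)$ is open in $F^0_x\cap E^1$. Then \eqref{orbitrank} holds for all $e\in F^0_x\cap E^1$. \qed

\subsection{Proof of Theorem~\ref{thmB}(ii)}
Let $\fn\subseteq\fg$ be a subspace defined over $\R$ and bigraded at $x$. Put
\[
K_x(\fn)=\theta_x^{-1}(\fn)=\ker\big(T_x\wt S\to\fg/(\fn+F^0_x\fg)\big).
\]
Since $\kappa_x(K_x(\fn))\subseteq[\fn\,b(x)]_x$, we have
\begin{equation}\label{konig}
\rk\kappa_x\le\operatorname{codim}K_x(\fn)+\dim[\fn\,b(x)]_x .
\end{equation}
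Equality holds if and only if
\begin{equation}\label{equality}
\ker\kappa_x\subseteq K_x(\fn)\qquad\text{and}\qquad\kappa_x(K_x(\fn))=[\fn\,b(x)]_x .
\end{equation}
By part (i), \eqref{konig} gives $r(\nu)\le\rk\varphi_{/\fn}+c(\fn)$ for every sub-VMHS $\fn$. If equality holds, then \eqref{equality} holds at a general $x$. This forces $\fn\,b(x)\subseteq F^{-1}_x$, so $U(\fn)$ is of semi-abelian type.

It remains to find a sub-VMHS giving equality. Let $\mathcal N$ be the set of Lie algebras of Zariski closures of finitely generated subgroups of the monodromy group. It is countable. For $\fn\in\mathcal N$, let
\[
\Sigma(\fn)=\{x:\fn\text{ is bigraded at }x\text{ and }\dim K_x(\fn)\ge d+\dim[\fn\,b(x)]_x\}.
\]
These sets are closed, and they cover $\wt S$. Indeed, every $u(x)$ lies on a subvariety $Y$ with $\dim Y\ge d+c(Y)$, by Theorem~\ref{thmA}. The point $x$ is in the closure of a connected component of $u^{-1}(Y^\sm)$. That component lies in $\Sigma(\fg_Y)$, by the remark after \eqref{chart}.

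By Baire's theorem, some $\Sigma(\fn)$ has an interior point. By real-analyticity, this $\fn$ is bigraded at every $x$. Then $\dim[\fn\,b(x)]_x$ is constant, and $K_x(\fn)$ is the kernel of a holomorphic bundle map. So $\Sigma(\fn)=\wt S$.

It follows that \eqref{equality} holds for $\fn$ on the dense open set where $\rk\kappa_x=r(\nu)$. This set is $\pi_1(S)$-invariant, so \eqref{equality} holds there for all monodromy conjugates of $\fn$. Both conditions in \eqref{equality} are preserved under sums of subspaces. So they hold for the sum of these conjugates. That sum is a real sub-VMHS of $\fg$, and it attains the minimum. \qed

\section{Application to non-degeneracy}\label{sec5}

For a smooth projective morphism $f\colon X\to S$, a higher Chow cycle in $\mathrm{CH}^n(X,m)$ with $m\ge1$ has a normal function for $\BV=R^{2n-m-1}f_*\R(n)$, which has weight $-m-1$. The weight conditions in the two corollaries below hold for all $m\ge2$. Unlike the criteria of \cite[\S5]{GZ26}, the first corollary assumes neither irreducibility nor simplicity.

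\begin{cor}
Assume that $U_S=\Gr^WV$ and that $\Gr^W\BV$ has no non-zero real subvariation of semi-abelian type. The latter holds if the weights are $\le-3$. Then $r(\nu)$ is the generic rank of the period map of $\BE$.
\end{cor}

\begin{proof}
Let $\fn$ attain the minimum in Theorem~\ref{thmB}(ii). Then $U(\fn)=0$, so $\Gr^W\fn$ kills $1$. Being an ideal of $\Gr^W\fg$, it also kills $\Gr^W(\fg)\cdot1=\Gr^WV$. Hence $\fn=0$.
\end{proof}

\begin{cor}
If $\BV$ has weights $\le-3$, then every irreducible component of a fiber of $b$ is an irreducible component of $u^{-1}(Y)$ for some subvariety $Y$.
\end{cor}

\begin{proof}
Let $Y$ be the Zariski closure of the image of the component. Proposition~\ref{AS} gives $U_Y=0$, so $\fg_Yb(x)=0$ for $x$ over $Y^\sm$. By Proposition~\ref{mono}(ii) for $Y^\sm$, the map $b$ is constant on each irreducible component of $u^{-1}(Y)$.
\end{proof}

\section{Degeneracy loci and finiteness}\label{sec6}

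\subsection{Proof of Theorem~\ref{thmC}}
Again we compare a closed set with a constructible one. Let $k,m\ge0$.
\begin{itemize}
\item Let $T(k,m)$ be the set of $u(x)$ for which some Lie subalgebra $\fn\subseteq\fg_x^-$ satisfies $\dim\fn\,b(x)\le m$ and $\dim_x\phi_x^{-1}(\fn)\ge k$.
\item Let $R(k,m)$ be the set of $u(x)$ for which there are a polynomial map $a\colon\C^m\to E^1$ of degree $\le\dim E$ and a point $z\in\C^m$ with the following properties. The map $\mathrm da_z$ is injective modulo $F^0_x$, and the set $\{(x',z'):a(z')\in F^0_{x'}\}$ contains $(x,z)$ and has dimension $\ge k$ there.
\end{itemize}
Let $J$ be the finite set of $(k,m)$ with $d\le k\le\dim S$ and $0\le m\le k-t$.

\smallskip
{\em The set $R(k,m)$ is constructible.} The polynomial maps $\C^m\to\sE_s$ of degree $\le\dim E$ form a flat bundle on $S$. Foliate its product with $\C^m$ by requiring $a$ to be flat and leaving $z$ free. Let $Z$ be the Zariski closed set on which $a$ lifts the constant $1$ and $a(z)\in F^0$. Then $R(k,m)$ is the image of a Zariski open subset of $Z(k)$. Apply Lemma~\ref{leaves} and (Z2).

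\smallskip
{\em The set $T(k,m)$ is closed.} Let $x_i\to x$, with subalgebras $\fn_i$ as in the definition. We may assume that $\fn_i$ converges in a Grassmannian. The limit is a subalgebra $\fn\subseteq\fg_x^-$ with $\dim\fn\,b(x)\le m$.

By the inverse function theorem with parameters, $\phi_{x_i}\to\phi_x$ uniformly near $x$. So the sets $\phi_{x_i}^{-1}(\fn_i)$ and $\phi_x^{-1}(\fn)$ are the zero sets of holomorphic maps $f_i$ and $f$, with $f_i\to f$ uniformly.

Suppose that $\dim_xf^{-1}(0)<k$. In local coordinates, there is then an affine subspace of codimension $k-1$ through $x$, and a small ball in it centered at $x$, such that $f$ has no zero on the boundary sphere. For large $i$, the map $f_i$ has no zero on the translate of this sphere centered at $x_i$. So it has finitely many zeros in the translated ball. This contradicts $\dim_{x_i}f_i^{-1}(0)\ge k$.

\smallskip
By (Z2), it now suffices to prove that
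\begin{equation}\label{sandwich}
S(d,t)\subseteq\bigcup\nolimits_JT(k,m)\subseteq\bigcup\nolimits_JR(k,m)\subseteq S(d,t).
\end{equation}

For any subvariety $Y$, taking $\fn=\fg^-_{Y,x}$ gives $Y^\sm\subseteq T(\dim Y,c(Y))$. This set is closed, so it contains $Y$. This proves the first inclusion.

For the second, let $x$ and $\fn$ be as in the definition of $T(k,m)$. Choose $X_1,\dots,X_{m'}\in\fn$ such that the vectors $X_ib(x)$ form a basis of $\fn\,b(x)$; then $m'\le m$. Put $a(z)=\exp(\sum z_iX_i)b(x)$. This is a polynomial map of degree $\le\dim E$, and near $0$ it is a chart of the orbit $\exp(\fn)b(x)$. The map $\mathrm da_0$ is injective with image in $\bigoplus_{p<0}I^{p,q}_x$.

For $x'\in\phi_x^{-1}(\fn)$ near $x$, the vector $\exp(\phi_x(x'))b(x)$ lies in $F^0_{x'}$ and in this orbit. So it equals $a(z')$, with $z'$ holomorphic in $x'$. Hence $u(x)\in R(k,m')$.

For the third, let $x,a,z$ be as in the definition of $R(k,m)$. By the implicit function theorem, $\{a(z')\in F^0_{x'}\}$ is near $(x,z)$ the graph of a holomorphic map $z'(x')$ over an analytic germ of dimension $\ge k$ at $x$. Apply Proposition~\ref{AS} to the smooth locus of a component of maximal dimension, with $e(x')=a(z'(x'))$. Here $\dim A\le m$. We obtain a subvariety $Y$ through $u(x)$ with $\dim Y\ge k\ge d$ and $\dim Y-c(Y)\ge k-m\ge t$. \qed

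\subsection{Proof of Theorem~\ref{thmD}}
We show that the loci form a constructible family which is controlled by countably many conditions. Playing countability against definability in this way is familiar from \cite{Ul,DR,BU}.

Let $M$ be the real vector space of admissible normal functions of $\BV$. Suppose $\nu\in M$ maps to $0$ in $H^1(S,\BV)$. By Proposition~\ref{fixed}, the invariants of $\BE$ then form a constant sub-VMHS surjecting onto $\R(0)$. So $\nu$ comes from $\Ext^1_{\mathrm{MHS}}(\R(0),H^0(S,\BV))$. Hence $M$ has finite dimension.

A normal function $(\nu_1,\dots,\nu_n)$ of $\BV^{\oplus n}$ is the push-forward, under an injection $\BV^{\oplus k}\to\BV^{\oplus n}$, of a basis of the span of the $\nu_i$. Such a push-forward does not change the numbers $c(Y)$. So all the loci already occur for $n=\dim M$. Replacing $\BV$ by this power, and $M$ accordingly, we may assume $n=1$. Since $\dim Y$ and $c(Y)$ are bounded, we may also fix $d$ and $t$.

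A basis of $M$ gives an admissible universal extension
\[
0\to\BV\to\BE^{\mathrm{un}}\to M\otimes\R(0)\to0 ,
\]
whose pull-back along $\nu\colon\R\to M$ is the extension $\nu$.

\smallskip
{\em A constructible family.} Repeat the construction of $R(k,m)$, using polynomial maps into the fibers of $\BE_\C^{\mathrm{un}}$ whose composite with the projection to $M_\C$ is constant. This constant does not change along the leaves. By \eqref{sandwich}, we obtain a constructible set $\mathcal R\subseteq S\times M_\C$ whose fiber over each $\nu\in M$ is $S_\nu(d,t)$.

\smallskip
{\em Countably many conditions.} Let $\mathcal N$ be the countable set of Lie algebras from the proof of Theorem~\ref{thmB}(ii), now formed for $\BE^{\mathrm{un}}$. Proposition~\ref{mono} holds for $\BE^{\mathrm{un}}$ with the same proof. For $\fn\in\mathcal N$, the set of $x$ at which $\fn$ is bigraded is real-analytic, so it has countably many connected components. Choose a point $x$ in each, and consider the maps
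\[
\Gr^W\fn\longrightarrow\Gr^WV/F^0_x\Gr^WV,\qquad X\longmapsto X\nu .
\]
These are countably many matrices, each depending linearly on $\nu$.

For $\nu\in M$, the rank of such a map is a sum of Hodge numbers of $\Gr^W(\fn)\nu$. So it does not change as $x$ moves in its component. Thus, for each subvariety $Y$, the function $\nu\mapsto c_\nu(Y)$ is the rank of one of these matrices. If $(f_i)$ denotes the countable family of their minors, then $S_\nu(d,t)$ depends only on $\{i:f_i(\nu)=0\}$.

\smallskip
{\em Conclusion.} Let $T\subseteq M_\C$ be an irreducible algebraic set in which $T\cap M$ is Zariski dense. We show by induction on $\dim T$ that only finitely many loci occur for $\nu\in T\cap M$. The case $T=M_\C$ is the theorem.

Call $\nu\in T\cap M$ {\em generic} if the only $f_i$ vanishing at $\nu$ are those vanishing on $T$. The set $T\cap M$ contains a real manifold of dimension $\dim T$. So the generic points are Zariski dense in $T$, by Baire's theorem. They all give the same locus $B$, which is Zariski closed by Theorem~\ref{thmC}.

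The symmetric difference of $\mathcal R|_T$ and $B\times T$ is constructible. Its image in $T$ is constructible and contains no generic point, so it lies in a proper closed subset $T'$. Outside $T'$, the locus is $B$. Now apply the induction hypothesis to the components of the Zariski closure of $T'\cap M$.

For the last assertion of the theorem, remove from $S$ the finitely many loci different from $S$. \qed

\section{A discussion of the hypotheses}\label{sec7}

In view of Theorem~\ref{thmA}(b), one might hope to replace admissibility by the algebraicity of $(\sE,\nabla,F^\bullet)$. This fails even for abelian schemes.

\begin{ex}
Let $B=\{(g_2,g_3):g_2^3\ne27g_3^2\}$ be the space of lattices $\Gamma=\Z\omega_1+\Z\omega_2$ in $\C$. The periods $\omega_1,\omega_2$ are local coordinates on $B$. On $S=B\times\mathbb A^1$, consider the holomorphic section
\[
\nu(\Gamma,\lambda)=(1,\lambda,\lambda)\in\C/\Gamma\times\C/\Gamma\times\C/\Z[i] .
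\]
It is the exponential of an algebraic section of the Lie algebra. So $\BE=\BV\oplus\R$ as a local system, the connection is regular singular, and the Hodge bundles are algebraic.

On a fiber of $b$, the coordinate $\lambda$ is constant. The remaining equations are
\[
a_1\omega_1+a_2\omega_2=1,\qquad a_1'\omega_1+a_2'\omega_2=\lambda,
\]
with real constants $a_i,a_i'$. The fiber has positive dimension exactly when $(a_1',a_2')$ is a multiple of $(a_1,a_2)$, that is, when $\lambda\in\R$. Hence $\SB(1)=B\times\R$ is a real hypersurface.
\end{ex}

One might also hope that the loci where the {\em differential} of $b$ drops rank, denoted $S_{\mathrm{rk}}(t)$ in \cite{GZ26}, are Zariski closed. They need not be complex analytic, even for algebraic sections.

\begin{ex}
Let $\mathcal A$ be the Legendre family, with the usual local coordinates $(\tau,z)$ near a point $p=(\tau_0,0)$. Choose a rational function $f$ on $\mathcal A$, regular at $p$, whose $2$-jet at $p$ is $z-\frac12(\tau-\tau_0)^2$. Let $g$ be a rational function on an elliptic curve $A_0$ with a simple zero at the origin $o$. Let $S$ be a smooth connected Zariski neighborhood of $(p,o)$ in the surface $\{f=g\}\subseteq\mathcal A\times A_0$. Let $\nu$ be the tautological section of the pull-back of $\mathcal A\times A_0$ to $S$.

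Near $(p,o)$, the functions $\tau,z$ are coordinates on $S$. The kernel of $\mathrm db$ is the intersection of $\ker\mathrm df$ with the complex line spanned by $\partial_\tau+(\operatorname{Im}z/\operatorname{Im}\tau)\partial_z$. So $\mathrm db$ fails to be injective exactly where
\[
f_\tau+(\operatorname{Im}z/\operatorname{Im}\tau)f_z=0 .
\]
The linear part of the left-hand side at $p$ is $-(\tau-\tau_0)+\operatorname{Im}z/\operatorname{Im}\tau_0$. It is surjective onto $\C$, and its kernel contains $(0,1)$ but not $(0,i)$. So near $(p,o)$ the locus is a smooth real surface which is not a complex curve.
\end{ex}

\begin{rmk}
The K\"ahler hypothesis entered only through Lemma~\ref{harmonic}(ii), to show that the character of the vector $v$ in Proposition~\ref{mono} is unitary. If $\BE$ is integral, then $v$ can be chosen rational, and this character takes the values $\pm1$. So for integral $\BE$, Theorems~\ref{thmA}--\ref{thmC} hold for every connected compact complex manifold $\ol S$. We do not know whether they hold when $\ol S$ is not K\"ahler and there is no lattice.
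\end{rmk}

\end{document}
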